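\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\torus}{{\mathbb{T}^d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\WB}{\mathrm{WB}}

\title{Super convergence of ergodic averages from the mean value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Time averages along a quasiperiodic orbit converge slowly, but Das and Yorke
showed that a smooth weight makes the error smaller than any power of the
orbit length. We prove their theorem without Fourier series, Poisson summation
or summation by parts. Regard the error as a function of the initial point and
of the position of the weight. Its derivatives are bounded, and each of them
has a zero near every point. The mean value theorem then forces the error to
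be small. The same device, applied to one Fourier mode at a time, proves the
finitely differentiable version of the theorem in a few lines.
\end{abstract}

\section{Introduction}

\textbf{Quasiperiodicity.} Let $\torus=\R^d/\Z^d$ and $1\le M\le\infty$. A map
$T$ of a $C^M$ manifold $X$ is \textbf{$C^M$ quasiperiodic} on $X_0\subseteq X$
if some $C^M$ diffeomorphism $h:\torus\to X_0$ satisfies
\[
T(h(\theta))=h(\theta+\rho),
\]
where $1,\rho_1,\dots,\rho_d$ are rationally independent. We call $\rho$ the
\textbf{rotation vector}. The invariant probability measure $\mu$ on $X_0$ is
the image of Lebesgue measure under $h$.

\textbf{Weighted Birkhoff averages.} For $1\le m\le\infty$, a
\textbf{$C^m$ bump function} is a $C^m$ function $w:\R\to\R$ that vanishes
outside $(0,1)$ and has positive integral. Let $f$ map $X$ into a
finite-dimensional real vector space $E$. Its Birkhoff average is
$B_Nf(x)=\frac1N\sum_{n=0}^{N-1}f(T^nx)$, and its weighted Birkhoff average is
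\[
\WB_Nf(x)=\frac1{A_N}\sum_{n=0}^{N-1}w\Big(\frac nN\Big)f(T^nx),
\qquad A_N=\sum_{n=0}^{N-1}w\Big(\frac nN\Big).
\]
Statements about $\WB_N$ concern those $N$ with $A_N\neq0$. This includes all
large $N$, because $A_N/N\to\int w>0$.

\textbf{Diophantine rotations.} We write $|k|$ for the maximum norm of
$k\in\Z^d$, and $|x|$ for the distance from $x\in\torus$ to $0$ in that norm.
The vector $\rho$ is \textbf{Diophantine of class} $\beta>0$ if, for some
$C_\beta>0$, we have $\operatorname{dist}(k\cdot\rho,\Z)\ge C_\beta|k|^{-d-\beta}$
for all $k\ne0$. Put $z_k=e^{2\pi ik\cdot\rho}$, $\tau=d+\beta$ and
$c=4C_\beta$. Since $|\sin\pi y|\ge2|y|$ for $|y|\le\frac12$, the condition
gives
\begin{equation}\label{eq:dio}
|1-z_k|\ge c\,|k|^{-\tau}\qquad(k\neq0).
\end{equation}

\begin{theorem}[Das and Yorke \cite{DY}]\label{thm:main}
Suppose $T$ is $C^\infty$ quasiperiodic on $X_0$ with a Diophantine rotation
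vector, $f:X\to E$ is $C^\infty$, and $w$ is a $C^\infty$ bump function. Then
for every $m$ there is a constant $C_m$ such that, for all $N$ and all
$x_0\in X_0$,
\begin{equation}\label{eq:goal}
\Big|\WB_Nf(x_0)-\int_{X_0}f\,d\mu\Big|\le C_mN^{-m}.
\end{equation}
The integral is also the limit of $B_Nf(x_0)$.
\end{theorem}

This behavior is called \textbf{super convergence}. We prove
Theorem~\ref{thm:main} in Section~\ref{sec:proof}. The more detailed $C^m$
version in \cite{DY} is proved in Section~\ref{sec:Cm}.

\textbf{Why is the convergence fast?} A function with a zero within
$\varepsilon$ of every point is at most about $\varepsilon$ times as large as
its gradient. If its derivatives have such zeros too, it is at most about
$\varepsilon^r$ times as large as its derivatives of order $r$. The error of a
weighted average is such a function. It has a zero because its mean over the
torus is zero. A zero can be moved along the orbit, provided the weight is slid
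along with it. Since orbits fill the torus quickly, we can take $\varepsilon$
to be a negative power of $N$. Any power will do, because $r$ is arbitrary.

\textbf{Related methods.} Weighted averages along rotations were used for
numerical integration by Haselgrove \cite{Has} and by Sugihara and Murota
\cite{SM}. Laskar \cite{Las} proposed a $C^\infty$ weight for frequency
analysis.

Das and Yorke expand $f$ in a Fourier series, apply Poisson summation to each
mode, integrate by parts, and bound a double series with small denominators.
Tong and Li \cite{TL1,TL2} developed the Fourier approach to obtain exponential
and optimal rates. Colzani, Gariboldi and Monguzzi \cite{CGM} treat general
summation methods. The shortest earlier route that we know avoids Poisson
summation. One solves an $m$-fold cohomological equation by Fourier series and
then sums by parts $m$ times, or equivalently sums by parts in each mode.
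Duignan and Meiss \cite{DM} give this argument for flows.

The tools used below have their own history. Bounds for functions with closely
spaced zeros are standard in scattered data approximation \cite{NWW}. Shifting
a quadrature rule so that its error has mean zero goes back to Cranley and
Patterson \cite{CP}. Lemma~\ref{lem:dense} is a crude quantitative form of
Kronecker's theorem, proved with a peaked polynomial in the manner of Bohr and
Jessen \cite{BJ}; see \cite{Web} for a general quantitative form. We have not
seen super convergence deduced from the zeros of the error before.

\textbf{What is simpler here?} The earlier proofs that we know all need the
Fourier expansion of $f$, the decay of its coefficients, a high-order
cancellation estimate involving $w$, and the convergence of a series with small
denominators. The proof in Section~\ref{sec:proof} needs none of these. All its
sums are finite, and all it asks of the rotation is that orbits become dense at
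some polynomial rate.

To reach the exact exponent of the $C^m$ version we do use the Fourier series
of $f$, and there the saving is smaller. One application of the mean value
inequality, repeated $m$ times, replaces Poisson summation, the oscillatory
integrals and the inner series of \cite{DY}. This step is a continuous
counterpart of summation by parts that needs no higher differences.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Sliding the weight}\label{sec:slide}

Replace $f$ by $f\circ h$, treat each component separately, and subtract the
integral. We may then assume that $T\theta=\theta+\rho$ on $\torus$ and that $f$
is real with $\int f=0$. It suffices to prove Ineq.~\ref{eq:goal} for large
$N$, since finitely many values can be absorbed into $C_m$. For $s\in\R$ and
$\theta\in\torus$ define
\begin{equation}\label{eq:u}
u(s,\theta)=\frac1N\sum_{n\in\Z}w\Big(s+\frac nN\Big)f(\theta+n\rho).
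\end{equation}
At most $N$ of the points $s+n/N$ lie in $(0,1)$, so the sum has at most $N$
nonzero terms. We have $\WB_Nf(\theta)=(N/A_N)\,u(0,\theta)$, and $N/A_N$ is
bounded. Our task is therefore to show that $\sup|u|=O(N^{-m})$.

\subsection{The zeros of the error}

The Diophantine condition enters only through the following lemma. Put
$\gamma=1/(8(d+\tau))$.

\begin{lemma}\label{lem:dense}
For all large $N$ and all $\theta\in\torus$ there is an integer $n$ with
$0\le n<\sqrt N$ and $|\theta+n\rho|\le N^{-\gamma}$.
\end{lemma}

\begin{proof}
Let $K=\lceil\sqrt N\,\rceil$, $L=\lceil N^{3\gamma}\rceil$ and
\[
P(x)=\prod_{j=1}^d\cos^{2L}(\pi x_j)=\sum_{|k|\le L}p_ke^{2\pi ik\cdot x}.
\]
By the binomial theorem the $p_k$ are positive and $p_0$ is the largest. They
sum to $P(0)=1$, so $p_0\ge(2L+1)^{-d}$. For $0<|k|\le L$, Ineq.~\ref{eq:dio}
bounds the geometric sum $\sum_{n=0}^{K-1}z_k^n$ by $2L^\tau/c$. As
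$L^{d+\tau}=O(N^{3/8})=o(K)$, for large $N$ we get
\[
\frac1K\sum_{n=0}^{K-1}P(\theta+n\rho)
\ge(2L+1)^{-d}-\frac{2L^\tau}{cK}\ge(3L)^{-d}.
\]
So some $x=\theta+n\rho$ with $0\le n<K$ has $P(x)\ge(3L)^{-d}$. But
$P(x)\le(1-4|x|^2)^L$. If $|x|>N^{-\gamma}$, this is at most $e^{-4N^\gamma}$,
which is less than $(3L)^{-d}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\|g\|_r$ for the largest supremum norm of a partial derivative of $g$ of
order $r$. Differentiating Eq.~\ref{eq:u} only replaces $w$ and $f$ by their
derivatives. This gives a bound independent of $N$,
\[
\|u\|_r\le F_r:=\max_{0\le j\le r}\|w\|_j\,\|f\|_{r-j}.
\]
It also shows that each partial derivative $v$ of $u$, of any order $r\ge0$,
satisfies
\begin{equation}\label{eq:two}
\int_\torus v(s,\theta)\,d\theta=0,\qquad
v\Big(s+\frac1N,\,\theta+\rho\Big)=v(s,\theta).
\end{equation}
The first identity holds because $f$ and its derivatives have integral zero.
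The second is a shift of the index $n$.

Fix $(s,\theta)$. By the first identity and the intermediate value theorem,
$v(s,\theta')=0$ for some $\theta'$. By the second, $v$ vanishes at all the
points $(s+n/N,\,\theta'+n\rho)$. Choose $n$ by applying Lemma~\ref{lem:dense}
to $\theta'-\theta$. Since $n/N<N^{-1/2}\le N^{-\gamma}$, this zero is within
$N^{-\gamma}$ of $(s,\theta)$ in each of the $d+1$ coordinates. The mean value
theorem gives $|v(s,\theta)|\le(d+1)N^{-\gamma}\|u\|_{r+1}$, and so
\[
\|u\|_r\le(d+1)N^{-\gamma}\,\|u\|_{r+1}\qquad(r\ge0).
\]
Therefore, for every $r$,
\begin{equation}\label{eq:bound}
\|u\|_0\le\big((d+1)N^{-\gamma}\big)^rF_r .
\end{equation}
Taking $r\ge m/\gamma$ proves Ineq.~\ref{eq:goal}.

The last assertion is Weyl's classical theorem, and it follows in the same way.
The function $B_Nf$ has a zero $\theta'$, and then
$|B_Nf(\theta'+n\rho)|\le2n\|f\|_0/N$. As $\|B_Nf\|_1\le\|f\|_1$, the lemma
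gives $\|B_Nf\|_0=O(N^{-\gamma})$.
\end{proof}

\subsection{Example. The exponential weighting}

The threshold on $N$ in Ineq.~\ref{eq:bound} depends only on $\rho$, so $r$ may
grow with $N$. This recovers the stretched exponential convergence found in
\cite{TL1}, with an exponent that is not optimal.

Let $f$ be real analytic on $\torus$, and let $w(t)=\psi(t)\psi(1-t)$, where
$\psi(t)=e^{-1/t}$ for $t>0$ and $\psi(t)=0$ otherwise. Cauchy's estimate on the
circle $|\zeta-t|=t/2$ gives
$|\psi^{(j)}(t)|\le j!\,(2/t)^je^{-2/(3t)}\le3^j(j!)^2$. Hence
$\|w\|_j\le6^j(j!)^2$, and there is a constant $D$ with
$(d+1)^rF_r\le(Dr^2)^r$ for all $r\ge1$. For
$r=\lfloor(N^\gamma/(eD))^{1/2}\rfloor$ and large $N$, Ineq.~\ref{eq:bound}
gives $\|u\|_0\le e^{-r}$. So the error is $O(\exp(-bN^{\gamma/2}))$ for some
$b>0$.

\section{The $C^m$ version of Theorem \ref{thm:main}}\label{sec:Cm}

The next result is Theorem 3.1 of \cite{DY}, where it is stated for $m>1$.

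\begin{theorem}\label{thm:Cm}
Let $m$ and $M$ be positive integers. Suppose $T$ is $C^M$ quasiperiodic on
$X_0$ with a rotation vector of Diophantine class $\beta$, $f:X\to E$ is $C^M$,
and $w$ is a $C^m$ bump function. If
\[
M>d+m(d+\beta),
\]
then Ineq.~\ref{eq:goal} holds with a constant $C_m$ independent of $N$ and of
$x_0\in X_0$.
\end{theorem}

\textbf{Remark.} Since $m$ is arbitrary, this gives super convergence again. The
proof uses only the reductions of Section~\ref{sec:slide}. For a single Fourier
mode, the second identity in Eq.~\ref{eq:two} already bounds a function by its
derivative, so Lemma~\ref{lem:dense} is not needed.

\subsection{Proof of Theorem \ref{thm:Cm}}

The Fourier coefficients of $f$ satisfy $a_0=0$ and $|a_k|\le\|f\|_M|k|^{-M}$,
by $M$ integrations by parts in a variable $\theta_j$ with $|k_j|=|k|$. Since
$M>d$, the Fourier series converges absolutely to $f$, and Eq.~\ref{eq:u}
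becomes
\[
u(s,\theta)=\sum_{k\ne0}a_k\,g_k(s)\,e^{2\pi ik\cdot\theta},\qquad
g_k(s)=\frac1N\sum_{n\in\Z}w\Big(s+\frac nN\Big)z_k^n .
\]
Let $v=g_k^{(r)}$ with $0\le r<m$. A shift of the index gives
$v(s-1/N)=z_kv(s)$, so
\[
|1-z_k|\,|v(s)|=\Big|v(s)-v\Big(s-\frac1N\Big)\Big|\le\frac1N\sup|v'| .
\]
By Ineq.~\ref{eq:dio}, this implies
$\|g_k\|_r\le\frac{|k|^\tau}{cN}\|g_k\|_{r+1}$. Also $\|g_k\|_m\le\|w\|_m$,
because the sum has at most $N$ nonzero terms. Hence
\[
\|u\|_0\le\frac{\|w\|_m\,\|f\|_M}{(cN)^m}\sum_{k\neq0}|k|^{m\tau-M},
\]
and the series converges because $M-m\tau>d$. \qed

\end{document}
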